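\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathfrak g}
\DeclareMathOperator{\vol}{vol}

\title{An Explicit Pair of Inequivalent Nets in Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymarz, Kelly, Li and Lukyanenko proved that every simply connected nilpotent Lie group of dimension $n\geq 2$ has more than one biLipschitz class of separated nets. We give a short proof. For one explicit set $S\subset\Z^2$, the same for all groups, we show that $S\times\Z^{n-2}$ and $\Z^n$ are inequivalent nets in exponential coordinates. The argument is a single volume comparison. It uses no asymptotic cones, no prescribed Jacobian equation and no induction on scales.
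\end{abstract}
\maketitle

\section{Introduction}

A \emph{separated net} in a metric space is a subset whose distinct points stay a definite distance apart and which comes within a bounded distance of every point. Any two nets in a space are quasi-isometric. Gromov \cite{Gromov} asked whether they are also equivalent in the following finer sense.

\begin{defi}[BL equivalence]
Two nets $Y_1,Y_2$ are \emph{biLipschitz (BL) equivalent} if there are a bijection $f:Y_1\to Y_2$ and a constant $L\geq1$ with
\[
L^{-1}d(p,q)\leq d(f(p),f(q))\leq L\,d(p,q)\qquad\text{for all }p,q\in Y_1.
\]
\end{defi}

For $\R^n$ with $n\geq2$ the answer is no, by work of Burago--Kleiner \cite{BK} and McMullen \cite{McMullen} (see \cite{Kaluza} for the details of the latter, and \cite{SS} for a survey). Both proofs discretize a density that is not the Jacobian of any biLipschitz map. Cortez and Navas \cite{CN} made the Burago--Kleiner argument combinatorial, and Haynes \cite{Haynes} recently adapted it to cut-and-project sets. These arguments show that an oscillating density forces a definite gain in stretching at a smaller scale, and then compound the gain.

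Dymarz, Kelly, Li and Lukyanenko \cite{DKLL} extended the negative answer to nilpotent Lie groups, and theirs is the only proof in this generality that we know of. They run the Burago--Kleiner iteration in the asymptotic cone, using a special convex quasi-norm, and return to the group by means of Christ cubes and weak limits of measures. In this paper we give a direct proof that stays in the group.

\subsection{Summary of Results}
Nilpotent Lie groups are taken to be connected and simply connected, with a left-invariant Riemannian metric $d$. Our goal is \cite[Theorem 1.5]{DKLL}, for an arbitrary net $Y_1$.

\begin{thm}\label{thm:main}
Let $G$ be a nilpotent Lie group of dimension $n\geq2$. For every separated net $Y_1\subset G$, some separated net $Y_2\subset G$ is not BL equivalent to $Y_1$.
\end{thm}

It is enough to find two inequivalent nets, since $Y_1$ cannot be equivalent to both. Ours come from the following planar set.

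\begin{defi}[The striped set]\label{def:S}
Let $\Sigma=\{10,10^2,10^4,10^8,\dots\}$. For $y\in\Z$, let $\sigma(y)$ be the least $s\in\Sigma$ with $y\in[0,s)+s^2\Z$, if there is one. The set $S$ is obtained from $\Z^2$ by deleting the points $(x,y)$ for which $\sigma(y)$ exists and both $x$ and $\lfloor x/\sigma(y)\rfloor$ are odd.
\end{defi}

\begin{thm}\label{thm:explicit}
Let $G$ be a nilpotent Lie group of dimension $n\geq2$, identified with $\R^n$ by exponential coordinates adapted to the lower central series. Then $X=S\times\Z^{n-2}$ and $\Z^n$ are separated nets in $G$, and they are not BL equivalent.
\end{thm}

The general form of the result, proved in \cite[\S4.2]{DKLL}, follows as well.

\begin{cor}\label{cor:poly}
The conclusion of Theorem \ref{thm:main} holds in every metric space quasi-isometric to such a group $G$. It holds in every non-trivial locally compact group of polynomial growth, with a left-invariant path metric, whose asymptotic cone is not $\R$.
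\end{cor}

The only non-elementary input to Theorems \ref{thm:main} and \ref{thm:explicit} is Guivarc'h's classical estimate for $d$ in coordinates (Theorem \ref{thm:Guivarch}). The corollary also uses the fact that groups of polynomial growth are quasi-isometric to nilpotent Lie groups. We do not treat the bounded displacement results of \cite{DKLL}.

\section{Nilpotent Lie groups}\label{sec:nilp}

\subsection{Exponential coordinates}
Let $\mg=\mg^1\supset\mg^2\supset\cdots$ be the lower central series of the Lie algebra of $G$. Choose an \emph{adapted} basis $e_1,\dots,e_n$: there are integer weights $1=\omega_1\leq\dots\leq\omega_n$ such that $\mg^k$ is spanned by the $e_i$ with $\omega_i\geq k$. We identify $G$ with $\mg=\R^n$ by the exponential map and write $*$ for the group law. The identity is $0$, and the powers of an element are its scalar multiples.

Since $[\mg^j,\mg^k]\subset\mg^{j+k}$, the Baker--Campbell--Hausdorff formula gives
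\begin{equation}\label{eq:law}
(g*h)_i=g_i+h_i+P_i(g,h),
\end{equation}
where each monomial of the polynomial $P_i$ contains a coordinate of $g$ and a coordinate of $h$, and has total weight at most $\omega_i$. In particular, $P_i$ involves only coordinates of index less than $i$.

Let $m$ be the number of basis vectors of weight one. Then $P_1=\dots=P_m=0$, so the projection $\pi:G\to\R^m$ to the first $m$ coordinates is a homomorphism. We have $m\geq2$, since $m=1$ would give $\mg^2=\mg^3$, hence $\mg^2=0$ and $n=1$. We regard $\R^m$ as a subspace of $\R^n$, with Euclidean norm $|\cdot|$.

Call a self-map of $\R^n$ \emph{triangular} if it adds to each coordinate a polynomial in the preceding ones. Such a map is a bijection and preserves Lebesgue measure $\vol$. By \eqref{eq:law}, both left and right translations are triangular. The next lemma is the tiling by boxes from \cite{DKLL}.

\begin{lemma}\label{lem:tile}
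Let $D=[0,1)^n$. Every $g\in G$ is uniquely of the form $p*k$ with $p\in\Z^n$ and $k\in D$, and $\Z^n$ is a separated net.
\end{lemma}
\begin{proof}
The equations $p_i+k_i=g_i-P_i(p,k)$ determine $p_i$ and $k_i$ for $i=1,\dots,n$ in turn. As $D$ is bounded, $\Z^n$ is coarsely dense. If $p$ and $q=p*h$ are distinct points of $\Z^n$ and $h_i$ is the first non-zero coordinate of $h$, then $P_i(p,h)=0$, so $|h_i|=|q_i-p_i|\geq1$. Thus $d(p,q)=d(0,h)$ is bounded away from zero.
\end{proof}

\subsection{Norms at large scales}
Write $\ell(g)=d(0,g)$.

\begin{thm}[Guivarc'h \cite{Guivarch}; see also {\cite[\S2]{Breuillard}}]\label{thm:Guivarch}
The ratio of $1+\ell(g)$ to $1+\max_i|g_i|^{1/\omega_i}$ is bounded above and below on $G$ by positive constants.
\end{thm}

In particular $|\pi(g)-\pi(h)|=O(1+d(g,h))$, and $\ell(v)=O(1+|v|)$ for $v\in\R^m$. For $r\geq1$, define a vector space norm on $\R^n$ by
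\[
\|g\|_r=\max_i|g_i|/r^{\omega_i}.
\]
If $r\to\infty$ and $g$ varies with $r$, the theorem gives
\begin{equation}\label{eq:size}
\ell(g)=O(r)\iff\|g\|_r=O(1),\qquad\qquad \ell(g)=o(r)\iff\|g\|_r=o(1).
\end{equation}
Non-commutativity will always be handled by the following estimate.

\begin{lemma}[Changing one factor]\label{lem:factor}
If $r\geq1$ and $g,h,h',k$ have $\|\cdot\|_r$-norm at most $R$, then
\[
\|g*h*k-g*h'*k\|_r\leq C_R\|h-h'\|_r,
\]
where $C_R$ does not depend on $r$.
\end{lemma}
\begin{proof}
Passing to the coordinates $g_i/r^{\omega_i}$ multiplies each coefficient in \eqref{eq:law} by a non-positive power of $r$. In these coordinates the triple product is a polynomial map with degree and coefficients bounded independently of $r$. It is therefore uniformly Lipschitz on $[-R,R]^{3n}$.
\end{proof}

Suppose that $\ell(g),\ell(h),\ell(k)=O(r)$. Applied to left multiplication by $g^{-1}$ and by $g$, the lemma shows that $\|h-g\|_r$ and $\|g^{-1}*h\|_r$ are comparable. It also gives $\|g*k-h*k\|_r=O(\|g-h\|_r)$. So by \eqref{eq:size},
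\begin{equation}\label{eq:close}
\|g-h\|_r=o(1)\iff d(g,h)=o(r)\implies d(g*k,h*k)=o(r).
\end{equation}

We also need to know that a path whose projection is nearly straight follows a one-parameter subgroup. Facts of this kind are familiar from \cite{Pansu} and \cite[\S3]{Cantrell}. The proof below is the telescoping argument behind the Lie product formula.

\begin{lemma}[Straight products]\label{lem:straight}
Let $t$ be a positive integer and $s=t^2$. If $b_1,\dots,b_t\in G$ satisfy $\ell(b_j)=O(t)$, and $v\in\R^m$ satisfies $|v|=O(1)$, then
\[
\|b_1*\dots*b_t-sv\|_s=O\Big(\frac1t+\frac1t\sum_{j=1}^t\Big|\frac{\pi(b_j)}t-v\Big|\Big).
\]
\end{lemma}
\begin{proof}
The element $sv$ is the product of $t$ copies of $tv$. Replace the factors $b_j$ by $tv$ one at a time. All partial products have $\ell=O(s)$, so by \eqref{eq:size} and Lemma \ref{lem:factor} the $j$th replacement changes the product by $O(\|b_j-tv\|_s)$. A coordinate of $b_j$ of weight $\omega\geq2$ is $O(t^\omega)$, and $t^\omega/s^\omega\leq t^{-2}$. Hence
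\[
\|b_j-tv\|_s\leq t^{-2}|\pi(b_j)-tv|+O(t^{-2}).
\]
Now sum over $j$.
\end{proof}

\section{BiLipschitz Inequivalence}\label{sec:BL}

We now prove Theorem \ref{thm:explicit}. The underlying mechanism is that of Burago and Kleiner \cite{BK}. Near a segment that is stretched almost maximally, a map turns a shift along the segment into an approximate translation, and this is incompatible with an alternating density. Averaging over all the lines of a tube is taken from \cite{DKLL}. Keeping the even columns, and extending a map to a deleted point through its neighbor, is taken from \cite{CN}.

The saving comes from where the stripes are placed. Bands of stripes of each width $s$ recur periodically, like the symbols of a Toeplitz sequence \cite{JK}, so \emph{every} long segment in the $e_1$ direction runs close to such a band. We may therefore start with a segment of almost maximal stretch, as is customary in the differentiation of Lipschitz maps (e.g.\ \cite{BJLPS}), and there is nothing to iterate. Moreover, we need the approximate translation only at most points, so we never have to control the boundary of an image set.

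\subsection{Dense and sparse squares}
Put $\widehat S=S+[0,1)^2$. For $s\in\Sigma$ and $j\in\Z$, let $K_j=[js,(j+1)s)\times[0,s)$.

\begin{lemma}\label{lem:squares}
Let $s\in\Sigma$ and $c_1,c_2\in s^2\Z$. The area of $(\widehat S-(c_1,c_2))\cap K_j$ is at least $\frac78s^2$ if $j$ is even, and at most $\frac9{16}s^2$ if $j$ is odd.
\end{lemma}
\begin{proof}
The $s$ integers $y\in[c_2,c_2+s)$ all have $\sigma(y)\leq s$. If $r\in\Sigma$ and $r<s$, then $r^2$ divides $s$, so exactly $s/r$ of them lie in $[0,r)+r^2\Z$. Since $\sum_{r\in\Sigma}1/r<1/8$, at least $7s/8$ of them have $\sigma(y)=s$. On the square $(c_1,c_2)+K_j$, the integer $\lfloor x/s\rfloor=c_1/s+j$ has the parity of $j$. So within this square, a row with $\sigma(y)=s$ loses no points if $j$ is even, and loses $s/2$ points if $j$ is odd.
\end{proof}

\subsection{Finding a good tube}
From now on $t\to\infty$ through $\Sigma$, and
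\[
s=t^2\in\Sigma,\qquad T=t^5.
\]
All $O(\cdot)$ and $o(\cdot)$ estimates refer to this limit and are uniform in the points involved. Write $a^x=xe_1$ for $x\in\R$, and let
\[
Q=\{z=(z_3,\dots,z_n): |z_i|\leq T^{\omega_i}/t\text{ for all }i\}.
\]
(If $n=2$, then $Q$ is a point of volume $1$.) For $c\in G$, define a map $\Theta$ and a \emph{tube} $U$ by
\[
\Theta(x,y,z)=c*(0,y,z)*a^x,\qquad U=\Theta\big([0,T)\times[0,s)\times Q\big).
\]
The map $\Theta:\R^n\to G$ is triangular, and its first two coordinates are $c_1+x$ and $c_2+y$.

\begin{prop}\label{prop:tube}
Let $F:G\to G$ be a Borel map with $d(F(g),F(h))=O(1+d(g,h))$. For each $t$ one can choose $c\in G$ with $c_1,c_2\in s^2\Z$, an element $w\in G$, and a Borel set $U'\subset U$, so that $\vol(U\setminus U')=o(\vol U)$ and
\[
d\big(F(p*a^s),F(p)*w\big)=o(s)\qquad\text{for }p\in U'.
\]
\end{prop}

\begin{proof}
For a positive integer $r$, consider the velocities at scale $r$,
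\[
v_r(g)=\frac{\pi F(g*a^r)-\pi F(g)}r,\qquad M_r=\sup_{g\in G}|v_r(g)|=O(1).
\]
The sequence $rM_r$ is subadditive, so $M_r$ converges by Fekete's lemma. Choose $g_0$ such that $v=v_T(g_0)$ has $|v|\geq M_T-1/t$. Then
\begin{equation}\label{eq:max}
M_t=|v|+o(1).
\end{equation}
Set $w=sv$ and $c=g_0*(x_0,y_0,0)$, where $x_0,y_0\in[0,s^2)$ are chosen so that $c_1,c_2\in s^2\Z$.

Consider a line $x\mapsto g*a^x$ of the tube, so that $g=c*(0,y,z)$ with $y\in[0,s)$ and $z\in Q$. Since $s^2=o(T)$ and $\|(0,y,z)\|_T\leq1/t$, we have $d(g,g_0)=o(T)$. Applying \eqref{eq:close} to $g_0^{-1}*g$, $0$ and $a^T$ gives $d(g*a^T,g_0*a^T)=o(T)$. Hence $v_T(g)=v+o(1)$, and by telescoping,
\[
\frac1T\int_0^Tv_t(g*a^x)\,dx=\frac1t\int_0^tv_T(g*a^x)\,dx=v_T(g)+O(t/T)=v+o(1).
\]
So the velocities $v_t$ along this line have mean close to $v$, while by \eqref{eq:max} none is much longer than $v$. Expanding the square gives
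\begin{equation}\label{eq:variance}
\frac1T\int_0^T|v_t(g*a^x)-v|^2\,dx\leq M_t^2-2\langle v,v+o(1)\rangle+|v|^2=o(1).
\end{equation}

For $p\in G$, apply Lemma \ref{lem:straight} to the increments $b_j=F(p*a^{(j-1)t})^{-1}*F(p*a^{jt})$. This yields
\[
E(p):=\big\|F(p)^{-1}*F(p*a^s)-w\big\|_s=O\Big(\frac1t+\frac1t\sum_{j=0}^{t-1}|v_t(p*a^{jt})-v|\Big).
\]
By \eqref{eq:variance} and Cauchy--Schwarz, the bounded function $x\mapsto|v_t(g*a^x)-v|$ has mean $o(1)$ on $[0,T)$. Shifting this interval by $jt\leq s$ changes the mean by $O(s/T)$. Thus $E$ has mean $o(1)$ on every line of the tube, and by Fubini its mean $\epsilon$ on $U$ is $o(1)$.

Let $U'=\{p\in U:E(p)\leq\sqrt\epsilon\}$. Markov's inequality gives $\vol(U\setminus U')\leq\sqrt\epsilon\,\vol U$. For $p\in U'$, \eqref{eq:close} gives $d(F(p)^{-1}*F(p*a^s),w)=o(s)$, and left-invariance finishes the proof.
\end{proof}

\subsection{Comparing volumes}

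\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The first two coordinates add under $*$, so the tiles $p*D$ with $p\in X$ partition the set $\widehat X=\widehat S\times\R^{n-2}$. If $g\notin\widehat X$, then $\lfloor g_1\rfloor$ is odd, so $g*a^{-1}\in\widehat X$. Thus $X\subset\Z^n$ is coarsely dense, and is a separated net.

Suppose that $f:X\to\Z^n$ is a biLipschitz bijection. Define $F:G\to G$ by
\[
F(p*k)=f(p)*k\quad(p\in X,\ k\in D),\qquad F(g)=F(g*a^{-1})\quad(g\notin\widehat X).
\]
On each tile of $\widehat X$ the map $F$ is a left translation, so \emph{$F$ restricts to a volume-preserving bijection from $\widehat X$ onto $G$}. Every $g$ is within a bounded distance of some $p\in X$ for which $d(F(g),f(p))$ is bounded. Hence $1+d(F(g),F(h))$ is comparable to $1+d(g,h)$.

Take $c$, $w$ and $U'$ from Proposition \ref{prop:tube}. Put $S'=\widehat S-(c_1,c_2)$, so that $\widehat X=\Theta(S'\times\R^{n-2})$. The rectangle $[0,T)\times[0,s)$ consists of the squares $K_0,\dots,K_{2N-1}$, where $N=T/(2s)$. Let $A$ be the part of $S'$ in the $N$ even squares, and let $V=\Theta(A\times Q)\cap U'\subset\widehat X$. Since $\vol U=2Ns^2\vol Q$, Lemma \ref{lem:squares} gives
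\begin{equation}\label{eq:lower}
\vol V\geq\big(\tfrac78-o(1)\big)Ns^2\vol Q.
\end{equation}

Given $p=\Theta(x,y,z)\in V$, let $q=\Theta(x',y',z')$ be the point of $\widehat X$ with $F(q)=F(p)*w$. By Proposition \ref{prop:tube}, $F(q)$ is within $o(s)$ of $F(p*a^s)$. Therefore $q=p*a^s*h$ with $\ell(h)=o(s)$. Comparing the first two coordinates, we see that
\[
(x',y')=(x+s+h_1,\ y+h_2)
\]
lies within $o(s)$ of one of the $N$ odd squares. For the other coordinates, write $g=(0,y,z)*a^{x+s}$. Then
\[
(0,y',z')=g*h*a^{-x'},\qquad(0,y,z)=g*a^{h_1}*a^{-x'}.
\]
All these factors are bounded in $\|\cdot\|_T$, and $\|h-a^{h_1}\|_T\leq\|h\|_T\leq(s/T)\|h\|_s=o(1/t)$. By Lemma \ref{lem:factor}, the two products differ by $o(1/t)$ in $\|\cdot\|_T$, so $z'\in(1+o(1))Q$.

Consequently there is $\eta=o(1)$ such that every such $q$ lies in $W=\Theta(B\times(1+\eta)Q)\subset\widehat X$, where $B$ is the part of $S'$ within $\eta s$ of the $N$ odd squares. Enlarging a square in this way adds area $o(s^2)$, so Lemma \ref{lem:squares} gives
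\begin{equation}\label{eq:upper}
\vol W\leq\big(\tfrac9{16}+o(1)\big)Ns^2\vol Q.
\end{equation}
We have shown that $F(V)*w\subset F(W)$. Both $F|_{\widehat X}$ and right translation by $w$ preserve volume, so $\vol V\leq\vol W$. For large $t$ this contradicts \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The same net $X$ is inequivalent to every net $Y$ for which the translates $y*D'$, $y\in Y$, of some bounded Borel set $D'$ partition $G$. Indeed, take a Borel isomorphism $\tau:D\to D'$ that multiplies volume by a constant, put $F(p*k)=f(p)*\tau(k)$, and repeat the proof. This covers all lattices and all the $\Lambda$-nets of \cite{DKLL} at once. According to a recent preprint of Burago \cite{Burago}, such nets need not be BL equivalent to one another.
\end{remark}

\subsection{Application: groups of polynomial growth}

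\begin{proof}[Proof of Corollary \ref{cor:poly}]
Let $\phi:G\to H$ have coarsely dense image and satisfy
\[
L^{-1}d(g,h)-L\leq d_H(\phi(g),\phi(h))\leq L\,d(g,h)+L
\]
for some $L\geq1$. Apply Theorem \ref{thm:explicit} with the adapted basis $\lambda e_1,\dots,\lambda e_n$. If $p\neq q$ lie in one of the two resulting nets, then by the proof of Lemma \ref{lem:tile} some coordinate of $p^{-1}*q$ in the original basis has absolute value at least $\lambda$. For large $\lambda$, Theorem \ref{thm:Guivarch} then gives $d(p,q)\geq2L^2$. So $\phi$ is $2L$-biLipschitz on each net, and the two images are inequivalent separated nets in $H$. This proves the first assertion.

A locally compact group $H$ of polynomial growth is quasi-isometric to a connected, simply connected nilpotent Lie group $G$ \cite[Theorem 1.2 and \S1.2]{Breuillard}. If $\dim G\geq2$, the first assertion applies. If $G=\R$, then the asymptotic cone of $H$ is $\R$, which was excluded. If $G$ is trivial, then $H$ is bounded, and a one-point set and a two-point set are inequivalent nets.
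\end{proof}

\end{document}
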